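\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Merg}{\mathcal{M}_{\mathrm{erg}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}

\title[Saturated sets of Lorenz attractors]{A short proof of the entropy formula for saturated sets of Lorenz attractors}
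\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Tian, Wang and Zhao recently computed the topological entropy of saturated sets for $C^r$-generic ($r\ge2$) geometric Lorenz attractors and for $C^1$-generic singular hyperbolic attractors. The saturated set of a compact connected set $\cK$ of invariant measures has entropy $\inf_{\mu\in\cK}h_\mu(\phi_1)$, and this remains true for its transitive points in any open set that meets the attractor. We give a short proof of both theorems. Each approximating ergodic measure contributes a single orbit segment, and the entropy is estimated with a product measure on the space of choices. The proof needs neither mixing horseshoes and specification nor uniform separation and a Moran construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Saturated sets classify the points of a dynamical system by the limiting statistics of their orbits. Let $\Phi=(\phi_t)_{t\in\mathbb R}$ be a continuous flow on a compact metric space $(\Lambda,d)$. Write $\M(\Phi,\Lambda)$ for its invariant Borel probability measures, with the weak* topology, and $\Merg(\Phi,\Lambda)$ for the ergodic ones. For $x\in\Lambda$, let $V_\Phi(x)$ consist of the limit points, as $t\to+\infty$, of the \emph{empirical measures}
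\[
\cE_t(x)=\frac1t\int_0^t\delta_{\phi_u x}\,du .
\]
The \emph{saturated set} of a nonempty compact connected set $\cK\subseteq\M(\Phi,\Lambda)$ and the set of \emph{transitive points} are
\[
G_\cK(\Phi)=\{x\in\Lambda:V_\Phi(x)=\cK\},\qquad
\Trans(\Phi,\Lambda)=\{x\in\Lambda:\omega_\Phi(x)=\Lambda\}.
\]

Bowen \cite{Bow73} defined the topological entropy of an arbitrary subset and computed it for the generic points of an ergodic measure. Pfister and Sullivan \cite{PS07} showed that $G_\cK$ has entropy $\inf_{\mu\in\cK}h_\mu$ for maps with the $g$-almost product and uniform separation properties. Y.~Huang, Tian and Wang \cite{HTW19} refined this to transitive points. Hou and Tian \cite{HT21} then treated maps with an increasing sequence of subsystems, each having either specification or transitivity and shadowing.

Geometric Lorenz attractors \cite{GW79}, and more generally singular hyperbolic attractors \cite{MPP04} containing a singularity, do not have specification \cite{SVY15}. However, Shi, Tian, Varandas and Wang \cite{STVW23}, building on \cite{STW25}, proved that generically every invariant measure on such an attractor can be approximated, together with its entropy, by measures on horseshoes. Starting from this fact, Z.~Huang, Tian, Wang and Zhao \cite{HTWZ26} obtained the entropy formula for saturated sets. The aim of this paper is to give a simpler proof of their result.

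\subsection*{Main results}
Let $M$ be a closed Riemannian manifold, written $M^3$ when its dimension is three, and let $\cX^r(M)$ be the space of its $C^r$ vector fields. The flow of $X\in\cX^r(M)$ is denoted by $\Phi$. The following are Theorems A and B of \cite{HTWZ26}, together with the nonemptiness statement that accompanies them there.

\begin{theoremx}\label{thm:A}
Let $r\ge2$. Every geometric Lorenz attractor $\Lambda$ of every vector field in a residual set $\cR^r\subset\cX^r(M^3)$ has the following property. If $\cK\subseteq\M(\Phi,\Lambda)$ is nonempty, compact and connected, and $U\subseteq M$ is an open set meeting $\Lambda$, then $G_\cK(\Phi)\cap\Trans(\Phi,\Lambda)\cap U$ is nonempty and
\begin{equation}\label{eq:main}
\htop\bigl(\Phi,G_\cK(\Phi)\cap\Trans(\Phi,\Lambda)\cap U\bigr)=\inf_{\mu\in\cK}h_\mu(\phi_1).
\end{equation}
\end{theoremx}

\begin{theoremx}\label{thm:B}
The same property holds for every non-trivial singular hyperbolic attractor of every vector field in a residual set $\cR\subset\cX^1(M)$.
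\end{theoremx}

The paper \cite{HTWZ26} also gives examples of measures without generic points. These are independent of \eqref{eq:main} and are not discussed here.

\subsection*{Novelty and main difficulties}
We use the same three published facts about the attractors as \cite{HTWZ26}; they are collected in Theorem~\ref{thm:inputs}. Our upper bound is a condensed form of theirs. The main difficulty is the lower bound, for which orbits must follow a sequence of ergodic measures $\nu_k$ on larger and larger horseshoes. It is simplified in three ways.

\emph{(i) One segment for each measure.} At stage $k$, the construction in \cite{HTWZ26} concatenates many blocks taken from a separated set. This set comes from the uniform separation property, after $\nu_k$ has been lifted to an ergodic measure of $\phi_1$. We follow a single $\nu_k$-typical point throughout the stage. The Birkhoff and Brin--Katok theorems control its orbit at every intermediate time, up to an additive constant (Lemma~\ref{lem:typical}).

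\emph{(ii) No mixing.} The blocks in \cite{HTWZ26} are joined with gaps of prescribed length. This requires mixing horseshoes, and hence a further Baire argument producing incommensurate periods. With one gap per stage, the length of the gap may be left unknown within a finite set, at a negligible cost. Transitivity of the horseshoes is then enough (Lemma~\ref{lem:switch}).

\emph{(iii) No Moran set.} We do not construct a compact fractal set or a limit measure on it, and we do not need the variational principle of \cite{FH12}. All choices that lead into a given Bowen ball lie in a box of small product measure, and this gives the lower bound directly.

The idea of joining one long typical segment for each ergodic measure is not new. It is used for irregular sets by Barreira and Schmeling \cite{BS00}, and it underlies the w-measures of Gelfert and Rams \cite{GR09} and the bridging measures of \cite{DGR19,Gel19}. Lemma~\ref{lem:switch} is a version of the gluing orbit property \cite{BV19} for two segments, and our last step is the entropy distribution principle of \cite{TV03}. Nested horseshoes are used as in \cite{HT21,HTWZ26}. Our contribution is to combine these ideas, directly for the flow and without symbolic coding, into a proof of \eqref{eq:main}.

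\subsection*{Organization}
Section~\ref{sec:pre} states the known results that we use. The upper and lower bounds are proved for abstract flows in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:AB} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Preliminaries}\label{sec:pre}

For a finite signed measure $m$ on $\Lambda$, let $\|m\|$ be the supremum of $|\int g\,dm|$ over all $1$-Lipschitz functions $g:\Lambda\to[-1,1]$. This norm induces the weak* topology on probability measures. Two probability measures are at distance at most $2$, and $\|\delta_x-\delta_y\|\le d(x,y)$.

A set is \emph{$\ve$-dense in $\Gamma$} if it comes within distance $\ve$ of every point of $\Gamma$. A compact invariant set $\Gamma$ is \emph{transitive} if $\omega_\Phi(q)=\Gamma$ for some $q\in\Gamma$.

\subsection{Basic sets and horseshoes}
A \emph{basic set} of $X\in\cX^1(M)$ is a transitive, locally maximal hyperbolic set without singularities. A \emph{horseshoe} is a basic set, other than a single orbit, that meets local cross-sections in totally disconnected sets. Periodic points are dense in every basic set.

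\begin{definition}\label{def:lps}
A compact invariant set $\Gamma$ has \emph{local product structure} if for each $\ve>0$ there is $\delta>0$ with the following property. Whenever $x,y\in\Gamma$ and $d(x,y)\le\delta$, some $z\in\Gamma$ satisfies
\[
d(\phi_tz,\phi_tx)\le\ve\quad(t\le0),\qquad d(\phi_tz,\phi_ty)\le\ve\quad(t\ge0).
\]
\end{definition}

Basic sets have this property. Indeed, canonical coordinates \cite{Bow72p}, \cite[Chapter 6]{FiH19} give a small $\theta\in\mathbb R$ and a point $z\in\Gamma$ lying on both the local strong unstable manifold of $\phi_\theta x$ and the local strong stable manifold of $y$. The time shift is harmless, because $d(\phi_{t+\theta}x,\phi_tx)\le|\theta|\max|X|$ for all $t$.

Two hyperbolic periodic orbits are \emph{homoclinically related} if the stable manifold of each meets the unstable manifold of the other transversally. We need two classical consequences of the Birkhoff--Smale theorem and the inclination lemma; see \cite{PdM82} and \cite[Section 4]{STVW23}.

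\begin{lemma}\label{lem:merge}
A hyperbolic periodic orbit that is homoclinically related to another one lies in a horseshoe. Two horseshoes that contain homoclinically related periodic orbits lie in a common horseshoe.
\end{lemma}

\subsection{Singular hyperbolic attractors}
An \emph{attractor} is a transitive set of the form $\Lambda=\bigcap_{t>0}\phi_t(\overline W)$, where $W$ is open and $\phi_t(\overline W)\subset W$ for $t>0$. It is \emph{non-trivial} if it is not a single orbit. It is \emph{singular hyperbolic} if it carries a dominated splitting $E^{ss}\oplus E^{cu}$ such that $D\phi_t$ uniformly contracts $E^{ss}$ and uniformly expands the area of every $2$-plane in $E^{cu}$.

A \emph{geometric Lorenz attractor} is a singular hyperbolic attractor in $M^3$ following the Guckenheimer--Williams model. It has a unique singularity, which is hyperbolic, and a cross-section whose return map is a skew product over a Lorenz map with derivative greater than $\sqrt2$. The full list of conditions is \cite[Definition 2.5]{STVW23}, which is also the definition in \cite{HTWZ26}. These conditions enter our proof only through the next theorem. Entropy-expansiveness is defined in Section~\ref{sec:entropy}.

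\begin{theorem}\label{thm:inputs}
There are residual sets $\cR^r\subset\cX^r(M^3)$, $r\ge2$, and $\cR\subset\cX^1(M)$ with the following properties. Let $\Lambda$ be a geometric Lorenz attractor of some $X\in\cR^r$, or a non-trivial singular hyperbolic attractor of some $X\in\cR$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{\cite[Theorem A]{PYY21}} The flow on $\Lambda$ is entropy-expansive.
\item \textup{\cite[Proposition 2.6]{STVW23}, \cite[Theorem B]{CY21}} The periodic orbits in $\Lambda$ are dense, hyperbolic and pairwise homoclinically related.
\item \textup{\cite[Corollary 4.14]{STVW23}} Given $\mu\in\M(\Phi,\Lambda)$ and $\eta>0$, some ergodic measure $\nu$ supported on a horseshoe in $\Lambda$ satisfies $\|\nu-\mu\|<\eta$ and $h_\nu(\phi_1)>h_\mu(\phi_1)-\eta$.
\end{enumerate}
\end{theorem}

Item (1) is proved in \cite{PYY21} for hyperbolic singularities. This condition is part of the Lorenz model, and it is $C^1$-generic in general.

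\subsection{Entropy for noncompact sets}\label{sec:entropy}
We use Bowen balls for the flow and for its time-one map:
\begin{align*}
B_t(w,\ve)&=\{y\in\Lambda:d(\phi_uy,\phi_uw)\le\ve\text{ for all }0\le u\le t\},\\
B^1_n(w,\rho)&=\{y\in\Lambda:d_n(y,w)<\rho\},\qquad d_n(y,w)=\max_{0\le j<n}d(\phi_jy,\phi_jw).
\end{align*}
For $t<0$ the first condition is empty, so $B_t(w,\ve)=\Lambda$.

For $Z\subseteq\Lambda$, let $\htop(\Phi,Z,\ve)$ be the infimum of those $s\ge0$ for which, for every $N$, the set $Z$ has a countable cover by balls $B_{t_i}(w_i,\ve)$ with $t_i\ge N$ and $\sum_ie^{-st_i}<1$. The \emph{topological entropy} of $Z$ is
\[
\htop(\Phi,Z)=\sup_{\ve>0}\htop(\Phi,Z,\ve).
\]
It is monotone in $Z$, and it does not change if $Z$ is viewed in a larger phase space. By uniform continuity it equals Bowen's entropy of $Z$ under $\phi_1$. It therefore agrees with the definition used in \cite{HTWZ26}, by \cite[Theorem A]{PSa22}.

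\begin{lemma}[{\cite[Theorem 2]{Bow73}}]\label{lem:QR}
Let $a\ge0$. The set of points $x$ for which the sequence $\frac1n\sum_{j=0}^{n-1}\delta_{\phi_jx}$ has a limit point $\nu$ with $h_\nu(\phi_1)\le a$ has topological entropy at most $a$.
\end{lemma}

\begin{lemma}[{\cite{BK83}}]\label{lem:BK}
If $\nu$ is a non-atomic $\phi_1$-invariant probability measure of finite entropy, not necessarily ergodic, then
\[
h_\nu(\phi_1)=\int \underline h_\nu(x)\,d\nu(x),\qquad\text{where}\quad
\underline h_\nu(x)=\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\nu\bigl(B^1_n(x,\rho)\bigr).
\]
\end{lemma}

The flow is \emph{entropy-expansive with constant $\ve^*>0$} if, for every $x$, the set
\[
\{y\in\Lambda:d(\phi_ny,\phi_nx)\le\ve^*\text{ for all }n\ge0\}
\]
has zero entropy under $\phi_1$, computed with spanning sets. Using all $n\in\mathbb Z$ gives the same notion, and such a flow has finite topological entropy \cite[Corollary 2.3, Theorem 2.4]{Bow72e}.

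\begin{lemma}[{\cite[Proposition 2.2]{Bow72e}}]\label{lem:tail}
Let $\Phi$ be entropy-expansive with constant $\ve^*$. For all $\rho,\beta>0$ there is $c>0$ such that, for every $w\in\Lambda$ and $n\ge1$, the set $\{y:d_n(y,w)\le\ve^*\}$ is covered by at most $ce^{\beta n}$ balls $B^1_n(\cdot,\rho)$.
\end{lemma}

\section{Upper bounds for the entropy of saturated sets}\label{sec:upper}

In this section and the next, $\Phi$ is a continuous flow on a compact metric space $\Lambda$. The upper bound needs no further hypothesis. The argument is that of \cite[Section 3]{HTWZ26}, reduced to the one inequality that is needed.

\begin{theorem}\label{thm:upper}
For every $\mu\in\cK$ we have $\htop(\Phi,G_\cK(\Phi))\le h_\mu(\phi_1)$.
\end{theorem}

\begin{proof}
Let $x\in G_\cK(\Phi)$. Since $\|\cE_t(x)-\cE_{\lfloor t\rfloor}(x)\|\le2/t$, there are integers $n_i\to\infty$ with $\cE_{n_i}(x)\to\mu$. Along a subsequence, $\frac1{n_i}\sum_{j=0}^{n_i-1}\delta_{\phi_jx}$ converges to a $\phi_1$-invariant measure $\nu$. Testing this convergence against $\int_0^1g\circ\phi_u\,du$, for continuous $g$, gives
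\[
\mu=\int_0^1\nu_u\,du,\qquad \nu_u=(\phi_u)_*\nu .
\]
Each $\nu_u$ has the same entropy as $\nu$, because $\phi_u$ is a homeomorphism commuting with $\phi_1$.

Let $\xi$ be a finite Borel partition and let $\xi^n=\bigvee_{j=0}^{n-1}\phi_{-j}\xi$. By concavity,
\[
\frac1nH_\mu(\xi^n)\ge\int_0^1\frac1nH_{\nu_u}(\xi^n)\,du\ge\int_0^1h_{\nu_u}(\phi_1,\xi)\,du .
\]
Let $n\to\infty$, and then let $\xi$ run through a refining sequence of partitions with diameters tending to zero. Monotone convergence gives $h_\mu(\phi_1)\ge h_\nu(\phi_1)$. Thus $G_\cK(\Phi)$ is contained in the set of Lemma~\ref{lem:QR} with $a=h_\mu(\phi_1)$.
\end{proof}

\section{Lower bounds for the entropy of saturated sets}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $s\in\mathbb R$, and suppose that the following conditions hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The flow is entropy-expansive, with constant $\ve^*$.
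\item $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ are transitive compact invariant sets with local product structure, and their union is dense in $\Lambda$.
\item The measures $\nu_k\in\Merg(\Phi,\Lambda_k)$ satisfy $h_{\nu_k}(\phi_1)>s$ and $\|\nu_{k+1}-\nu_k\|\to0$, and $\cK$ is the set of limit points of the sequence $(\nu_k)$.
\end{enumerate}
Then, for each nonempty open set $U\subseteq\Lambda$, the set $Z=G_\cK(\Phi)\cap\Trans(\Phi,\Lambda)\cap U$ is nonempty and $\htop(\Phi,Z)\ge s$.
\end{theorem}

\subsection{Technical preparations}
The first lemma provides the orbits to be followed. It is essential that the radius in (b) does not depend on the measure.

\begin{lemma}\label{lem:typical}
Assume \textup{(H1)}. Let $\nu\in\Merg(\Phi,\Lambda)$, $s<h_\nu(\phi_1)$ and $\gamma>0$. There are a compact set $A\subseteq\supp\nu$, a probability measure $P$ on $A$ and a constant $C>0$ such that, for all $t\ge0$,
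\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bigl\|\int_0^t(\delta_{\phi_ux}-\nu)\,du\bigr\|\le\gamma t+C$ for every $x\in A$;
\item $P(B_t(w,\ve^*))\le e^{C-st}$ for every $w\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $m\ge1$, let $A_m$ be the set of $x\in\supp\nu$ that satisfy the inequality in (a) with $C=m$ for all $t\ge0$. These compact sets increase with $m$, and by Birkhoff's theorem their union has full measure. If $s\le0$, then (b) holds for every probability measure, and any nonempty $A_m$ will do.

Suppose $s>0$. An atom of $\nu$ would be a fixed point of the flow, and then $\nu$ would be a Dirac mass with zero entropy. So $\nu$ is non-atomic. Choose $\beta>0$ with $s+\beta<h_\nu(\phi_1)$. By Lemma~\ref{lem:BK}, $\underline h_\nu(x)>s+\beta$ on a set of positive measure. Each point $x$ of that set satisfies, once $m$ is large enough,
\begin{equation}\label{eq:BK}
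\nu\bigl(B^1_n(x,2/m)\bigr)\le me^{-(s+\beta)n}\qquad\text{for all }n\ge1 .
\end{equation}
Hence, for some $m$, the set $A$ of points of $A_m$ that satisfy \eqref{eq:BK} has positive measure. It is compact, since the left side of \eqref{eq:BK} is lower semicontinuous in $x$. Put $P=\nu|_A/\nu(A)$.

Let $c$ be given by Lemma~\ref{lem:tail} for $\rho=1/m$ and $\beta$. Given $w\in\Lambda$ and $t\ge0$, put $n=\lfloor t\rfloor+1$. Then $B_t(w,\ve^*)$ is covered by at most $ce^{\beta n}$ balls $B^1_n(\cdot,1/m)$. If one of them contains a point $x\in A$, it is contained in $B^1_n(x,2/m)$. By \eqref{eq:BK},
\[
P(B_t(w,\ve^*))\le\frac{cm}{\nu(A)}e^{-sn}\le\frac{cm}{\nu(A)}e^{-st}.
\]
Take $C=\max\{m,\log(cm/\nu(A))\}$.
\end{proof}

The second lemma switches from one orbit to another.

\begin{lemma}\label{lem:switch}
Let $\Gamma$ be a transitive compact invariant set with local product structure, and let $\ve>0$. There is a finite set $S\subset(0,\infty)$ such that for all $x,y\in\Gamma$ one can find $z\in\Gamma$ and $\tau\in S$ with
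\begin{enumerate}[label=\textup{(\alph*)}]
\item $d(\phi_tz,\phi_tx)\le\ve$ for $t\le0$;
\item $d(\phi_{\tau+t}z,\phi_ty)\le\ve$ for $t\ge0$;
\item $\phi_{[0,\tau]}z$ is $\ve$-dense in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Definition~\ref{def:lps}, let $\delta\le\ve/2$ correspond to the accuracy $\ve/2$, and let $\delta'\le\delta/2$ correspond to the accuracy $\delta/2$. Take $q\in\Gamma$ with $\omega_\Phi(q)=\Gamma$. Choose finite sets of times $I,J$ with $\max I<\min J$ such that each of $\phi_Iq$, $\phi_{[\max I,\min J]}q$ and $\phi_Jq$ is $\delta'$-dense in $\Gamma$. Let $S=\{b-a:a\in I,\ b\in J\}$.

Given $x,y\in\Gamma$, pick $a\in I$ and $b\in J$ with $d(x,\phi_aq)\le\delta'$ and $d(y,\phi_bq)\le\delta'$, and put $\tau=b-a$. Local product structure gives $z'\in\Gamma$ with
\[
d(\phi_tz',\phi_tx)\le\delta/2\quad(t\le0),\qquad d(\phi_tz',\phi_{a+t}q)\le\delta/2\quad(t\ge0).
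\]
In particular, $d(\phi_\tau z',y)\le\delta$. A second application, to the pair $(\phi_\tau z',y)$, gives a point $\phi_\tau z\in\Gamma$ with
\[
d(\phi_tz,\phi_tz')\le\ve/2\quad(t\le\tau),\qquad d(\phi_{\tau+t}z,\phi_ty)\le\ve/2\quad(t\ge0).
\]
Now (b) holds, and (a) and (c) follow because $\ve/2+\delta/2+\delta'\le\ve$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
We assign a point of $Z$ to every sequence of typical points, one for each $\nu_k$. We then show that few sequences lead into any given Bowen ball.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textbf{Choice of parameters.} After discarding finitely many indices, we may assume that $U$ contains a point $p\in\Lambda_1$. Choose $0<\ve\le\ve^*/2$ so that the closed $\ve$-ball around $p$ lies in $U$, and put $\ve_k=2^{-k}\ve$ for $k\ge0$.

For $k\ge1$, let $A_k\subseteq\Lambda_k$, $P_k$ and $C_k$ be given by Lemma~\ref{lem:typical} for $\nu_k$, $s$ and $\gamma=\ve_k$. Let $S_k$ be given by Lemma~\ref{lem:switch} for $\Lambda_k$ and $\ve_k$, and put $R_k=\max S_k$. Stage $k$ will occupy the time interval $[T_{k-1},T_k]$, where $T_0=0$ and
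\begin{equation}\label{eq:T}
T_k=kL_k,\qquad L_k=T_{k-1}+\sum_{j=1}^{k+1}\bigl(C_j+R_j+|S_j|\bigr).
\end{equation}
Note that $T_k>T_{k-1}+R_k$ and $T_k\to\infty$.

\medskip
\textbf{Construction of the points.} Let $\Omega=\prod_{k\ge1}A_k$, and fix $\bx=(x_k)\in\Omega$. Put $z_0=p$. Given $z_{k-1}$, which lies in $\Lambda_k$, apply Lemma~\ref{lem:switch} in $\Lambda_k$ to the pair $(\phi_{T_{k-1}}z_{k-1},x_k)$. Denote the resulting point by $\phi_{T_{k-1}}z_k$ and the resulting time by $\tau_k\in S_k$.

By Lemma~\ref{lem:switch}(a), $d(\phi_tz_k,\phi_tz_{k-1})\le\ve_k$ for $t\le T_{k-1}$. So $(z_k)$ converges to a point $z=z(\bx)$, and
\begin{equation}\label{eq:limit}
d(\phi_tz,\phi_tz_k)\le\sum_{j>k}\ve_j=\ve_k\qquad(k\ge0,\ t\le T_k).
\end{equation}
Together with Lemma~\ref{lem:switch}(b), this gives, for $k\ge1$,
\begin{equation}\label{eq:follow}
d(\phi_{T_{k-1}+\tau_k+u}z,\phi_ux_k)\le2\ve_k\le\ve\qquad(0\le u\le T_k-T_{k-1}-\tau_k).
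\end{equation}

\medskip
\textbf{The points lie in $Z$.} The case $k=t=0$ of \eqref{eq:limit} shows that $z\in U$. By \eqref{eq:limit} and Lemma~\ref{lem:switch}(c), the segment $\phi_{[T_{k-1},T_k]}z$ is $2\ve_k$-dense in $\Lambda_k$. Hence $\omega_\Phi(z)$ contains every $\Lambda_j$, and so it equals $\Lambda$.

We turn to the empirical measures. Stage $k$ consists of a transition of length at most $R_k$, followed by the segment in \eqref{eq:follow}. Lemma~\ref{lem:typical}(a) therefore yields
\[
\Bigl\|\int_{T_{k-1}}^t(\delta_{\phi_uz}-\nu_k)\,du\Bigr\|\le2R_k+C_k+3\ve_kt\qquad(T_{k-1}\le t\le T_k).
\]
Now let $k\ge1$ and $t\in[T_k,T_{k+1}]$. Split $[0,t]$ at $T_{k-1}$ and $T_k$. Use the trivial bound $2T_{k-1}$ on the first piece, and the preceding estimate on the other two. This gives
\[
t\,\|\cE_t(z)-\nu_k\|\le2L_k+6\ve_kt+t\,\|\nu_{k+1}-\nu_k\| .
\]
Since $L_k\le t/k$ by \eqref{eq:T}, we conclude that
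\[
\sup_{t\in[T_k,T_{k+1}]}\|\cE_t(z)-\nu_k\|\le\frac2k+6\ve_k+\|\nu_{k+1}-\nu_k\|\longrightarrow0 .
\]
Thus $\cE_t(z)$ has the same limit points as $(\nu_k)$, that is, $V_\Phi(z)=\cK$. We have shown that $z(\bx)\in Z$ for every $\bx\in\Omega$. In particular, $Z\ne\emptyset$.

\medskip
\textbf{The entropy estimate.} We may assume $s>0$. Then Lemma~\ref{lem:typical}(b) holds trivially for negative $t$ as well. Let $\mathbb P=\prod_kP_k$ be the product probability measure on $\Omega$.

Consider a ball $B_t(w,\ve)$ with $t\in[T_k,T_{k+1}]$ and $k\ge1$. For $1\le j\le k+1$, let $\ell_j=\min\{t,T_j\}-T_{j-1}$, so that $\sum_j\ell_j=t$. If $z(\bx)\in B_t(w,\ve)$, then \eqref{eq:follow} and $2\ve\le\ve^*$ imply
\[
x_j\in E_j:=\bigcup_{\tau\in S_j}B_{\ell_j-\tau}\bigl(\phi_{T_{j-1}+\tau}w,\ve^*\bigr)\qquad(1\le j\le k+1).
\]
The closed sets $E_j$ depend on $w$ and $t$, but not on $\bx$. By Lemma~\ref{lem:typical}(b),
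\[
P_j(E_j)\le|S_j|\,e^{C_j+sR_j-s\ell_j}.
\]
So all sequences $\bx$ with $z(\bx)\in B_t(w,\ve)$ lie in the box $Q=\{\bx\in\Omega:x_j\in E_j\text{ for }j\le k+1\}$, and \eqref{eq:T} gives
\begin{equation}\label{eq:box}
\mathbb P(Q)=\prod_{j=1}^{k+1}P_j(E_j)\le e^{(1+s)L_k-st}\le e^{-\left(s-\frac{1+s}{k}\right)t}.
\end{equation}

Fix $0<s'<s$, and choose $k_0$ with $(1+s)/k_0\le s-s'$. Suppose that $Z$ is covered by countably many balls $B_{t_i}(w_i,\ve)$ with $t_i\ge T_{k_0}$. Every $z(\bx)$ lies in one of these balls, so the corresponding boxes $Q_i$ cover $\Omega$. By \eqref{eq:box},
\[
1\le\sum_i\mathbb P(Q_i)\le\sum_ie^{-s't_i}.
\]
Hence $\htop(\Phi,Z)\ge\htop(\Phi,Z,\ve)\ge s'$. Letting $s'\to s$ finishes the proof.
\end{proof}

\begin{remark}
The point $z(\bx)$ and the times $\tau_k$ depend on arbitrary choices. Only the boxes $Q$ are ever measured, so the map $\bx\mapsto z(\bx)$ need not be measurable or injective.
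\end{remark}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

It remains to derive (H1)--(H3) from Theorem~\ref{thm:inputs}. One argument covers both classes of attractors.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Take $\cR^r$, $\cR$ and $\Lambda$ as in Theorem~\ref{thm:inputs}, and put $H=\inf_{\mu\in\cK}h_\mu(\phi_1)$. By Theorem~\ref{thm:upper}, the left side of \eqref{eq:main} is at most $H$. Fix any real number $s<H$; it is negative if $H=0$.

We first choose the measures, as in \cite{PS07}. Fix $\mu_*\in\cK$. Since $\cK$ is compact and connected, for each $n$ there is a finite sequence in $\cK$ that begins and ends at $\mu_*$, has steps shorter than $1/n$, and is $1/n$-dense in $\cK$. Listing these sequences one after another, we obtain $(\mu_k)$ with $\|\mu_{k+1}-\mu_k\|\to0$ and with $\cK$ as its set of limit points. By Theorem~\ref{thm:inputs}(3), there are horseshoes $\Gamma_k\subseteq\Lambda$ and measures $\nu_k\in\Merg(\Phi,\Gamma_k)$ such that
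\[
\|\nu_k-\mu_k\|<1/k,\qquad h_{\nu_k}(\phi_1)>s .
\]

Next we choose the sets $\Lambda_k$. Any horseshoe $\Gamma$ that meets $\Lambda$ is contained in $\Lambda$. Indeed, a point $q$ with $\omega_\Phi(q)=\Gamma$ enters an attracting neighborhood of $\Lambda$, so $\omega_\Phi(q)\subseteq\Lambda$. By Theorem~\ref{thm:inputs}(2) and Lemma~\ref{lem:merge}, each periodic orbit in $\Lambda$ therefore lies in a horseshoe in $\Lambda$, and any two horseshoes in $\Lambda$ lie in a third one. Let $(p_k)$ be a sequence of periodic points that is dense in $\Lambda$. Starting from $\Lambda_0=\emptyset$, choose inductively a horseshoe $\Lambda_k\subseteq\Lambda$ containing $\Lambda_{k-1}\cup\Gamma_k\cup\{p_k\}$.

Now (H2) and (H3) hold, and (H1) is Theorem~\ref{thm:inputs}(1). Theorem~\ref{thm:lower}, applied to $U\cap\Lambda$, shows that $G_\cK(\Phi)\cap\Trans(\Phi,\Lambda)\cap U$ is nonempty and has entropy at least $s$. Since $s<H$ was arbitrary, \eqref{eq:main} follows.
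\end{proof}

\begin{remark}
Items (1) and (2) of Theorem~\ref{thm:inputs} hold for every geometric Lorenz attractor of a $C^r$ vector field, $r\ge2$, and item (3) was applied only to members of $\cK$. So \eqref{eq:main} holds on any such attractor, generic or not, provided that each $\mu\in\cK$ admits the approximation in item (3).
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS00} L.~Barreira and J.~Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.

\bibitem{BV19} T.~Bomfim and P.~Varandas, \emph{The gluing orbit property, uniform hyperbolicity and large deviations principles for semiflows}, J. Differential Equations \textbf{267} (2019), 228--266.

\bibitem{Bow72e} R.~Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. \textbf{164} (1972), 323--331.

\bibitem{Bow72p} R.~Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972), 1--30.

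\bibitem{Bow73} R.~Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{BK83} M.~Brin and A.~Katok, \emph{On local entropy}, Geometric dynamics (Rio de Janeiro, 1981), Lecture Notes in Math. \textbf{1007}, Springer, 1983, 30--38.

\bibitem{CY21} S.~Crovisier and D.~Yang, \emph{Robust transitivity of singular hyperbolic attractors}, Math. Z. \textbf{298} (2021), 469--488.

\bibitem{DGR19} L.~J.~D\'iaz, K.~Gelfert and M.~Rams, \emph{Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles}, Comm. Math. Phys. \textbf{367} (2019), 351--416.

\bibitem{FH12} D.-J.~Feng and W.~Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. \textbf{263} (2012), 2228--2254.

\bibitem{FiH19} T.~Fisher and B.~Hasselblatt, \emph{Hyperbolic flows}, Zurich Lectures in Advanced Mathematics, EMS, 2019.

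\bibitem{Gel19} K.~Gelfert, \emph{Non-hyperbolic behavior of geodesic flows of rank 1 surfaces}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 521--551.

\bibitem{GR09} K.~Gelfert and M.~Rams, \emph{The Lyapunov spectrum of some parabolic systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.

\bibitem{GW79} J.~Guckenheimer and R.~F.~Williams, \emph{Structural stability of Lorenz attractors}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{50} (1979), 59--72.

\bibitem{HT21} X.~Hou and X.~Tian, \emph{Entropy of irregular points that are not uniformly hyperbolic}, arXiv:2111.08325 (2021).

\bibitem{HTW19} Y.~Huang, X.~Tian and X.~Wang, \emph{Transitively-saturated property, Banach recurrence and Lyapunov regularity}, Nonlinearity \textbf{32} (2019), 2721--2757.

\bibitem{HTWZ26} Z.~Huang, X.~Tian, X.~Wang and X.~Zhao, \emph{Topological entropy of saturated sets for Lorenz attractors}, arXiv:2610.18148 (2026).

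\bibitem{MPP04} C.~A.~Morales, M.~J.~Pacifico and E.~R.~Pujals, \emph{Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers}, Ann. of Math. (2) \textbf{160} (2004), 375--432.

\bibitem{PSa22} M.~J.~Pacifico and D.~Sanhueza, \emph{On Bowen's entropy inequality and almost specification for flows}, J. Differential Equations \textbf{335} (2022), 43--68.

\bibitem{PYY21} M.~J.~Pacifico, F.~Yang and J.~Yang, \emph{Entropy theory for sectional hyperbolic flows}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 1001--1030.

\bibitem{PdM82} J.~Palis and W.~de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem{PS07} C.-E.~Pfister and W.~G.~Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{STVW23} Y.~Shi, X.~Tian, P.~Varandas and X.~Wang, \emph{On multifractal analysis and large deviations of singular hyperbolic attractors}, Nonlinearity \textbf{36} (2023), 5216--5251.

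\bibitem{STW25} Y.~Shi, X.~Tian and X.~Wang, \emph{A $C^r$-connecting lemma for Lorenz attractors and its application on the space of ergodic measures}, J. Inst. Math. Jussieu (2025), doi:10.1017/S147474802510114X.

\bibitem{SVY15} N.~Sumi, P.~Varandas and K.~Yamamoto, \emph{Specification and partial hyperbolicity for flows}, Dyn. Syst. \textbf{30} (2015), 501--524.

\bibitem{TV03} F.~Takens and E.~Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 317--348.

\end{thebibliography}

\end{document}
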